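\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\tb{\mathrm{tb}}
\newcommand\rot{\mathrm{r}}
\newcommand\HFKh{\widehat{\mathrm{HFK}}}
\newcommand\lambdaph{\widehat{\lambda}_+}
\newcommand\La{\Lambda}

\begin{document}

\title{Lagrangian Zigzag Concordance Is Classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By cancelling a connected summand we show that two Legendrian knots are Lagrangian zigzag concordant if and only if they are smoothly concordant and have the same classical invariants. The same argument computes the relative Lagrangian genus of any two Legendrian knots with equal rotation numbers.
\end{abstract}

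\maketitle

\section{Introduction}

Lagrangian cobordism is the basic four-dimensional relation between Legendrian knots in the standard contact $\R^3$. Chantraine \cite{Ch} showed that it preserves the rotation number, and that it changes the Thurston--Bennequin number by the negative of the Euler characteristic. So Lagrangian concordant knots are smoothly concordant and have the same classical invariants. The converse is false, and Lagrangian concordance is not even symmetric \cite{Ch2}. Further obstructions come from Legendrian contact homology and rulings \cite{EHK,CNS}, and from the Legendrian invariants in Floer homology \cite{BS,GJ,BLW}.

Sabloff, Vela-Vick and Wong \cite{SVW} studied the equivalence relation that Lagrangian cobordism generates. A \emph{zigzag} between two Legendrian knots is a finite sequence of nonempty Legendrian links, starting with one knot and ending with the other, in which consecutive terms are joined by a connected Lagrangian cobordism in one of the two directions. Its genus is the genus of the smooth surface obtained by stacking these cobordisms. They proved that knots $\La_1$ and $\La_2$ with equal rotation numbers always have an \emph{upper bound}, that is, a link to which both are cobordant. They then introduced the \emph{relative Lagrangian genus} $g_L(\La_1,\La_2)$, the least genus of a zigzag, and asked how it compares with the smooth cobordism distance, how long a zigzag has to be, and whether longer zigzags can have smaller genus. Knots with $g_L=0$ are called \emph{zigzag concordant}. This relation, and the monoid that its classes form under connected sum, were investigated by the same authors and Wu \cite{SVWW}.

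The basic problem raised by these papers is whether any non-classical invariant obstructs a zigzag of given genus. The construction of \cite{SVW} does not give the optimal genus. The realization theorems of Etnyre and Leverson \cite{EL} and of Dimitroglou Rizell \cite{DR2} do control the topology of the cobordism, but only after the knots have been stabilized. We show that no stabilization is needed, and that there is no further obstruction. Below, $g_4$ is the smooth slice genus and $-K$ is the concordance inverse of $K$.

\begin{theorem}\label{thm:main}
Let $\La_1$ and $\La_2$ be Legendrian knots of types $K_1$ and $K_2$ with $\rot(\La_1)=\rot(\La_2)$. Let $a_1,a_2\ge0$ be integers with
\[
a_1-a_2=\tb(\La_2)-\tb(\La_1)\qquad\text{and}\qquad a_1+a_2\ge 2g_4(K_1\#-K_2).
\]
Then there is a Legendrian link $\La_+$ such that, for $i=1,2$, there is a connected decomposable Lagrangian cobordism from $\La_i$ to $\La_+$ of Euler characteristic $-a_i$. The link $\La_+$ is a knot if the $a_i$ are even, and has two components if they are odd.
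\end{theorem}

\begin{corollary}\label{cor:genus}
For Legendrian knots with equal rotation numbers,
\[
g_L(\La_1,\La_2)=\max\Big\{g_4(K_1\#-K_2),\ \tfrac12\,\lvert\tb(\La_1)-\tb(\La_2)\rvert\Big\}.
\]
The minimum is attained by a single upper bound, with decomposable cobordisms.
\end{corollary}

\begin{corollary}\label{cor:conc}
Two Legendrian knots are zigzag concordant if and only if they are smoothly concordant and have the same $\tb$ and $\rot$. Any finitely many knots in one class have decomposable concordances to a common knot. The map $\La\mapsto([K],\tb(\La)+1,\rot(\La))$ embeds the zigzag concordance monoid in $\mathcal{C}\times\Z\times\Z$, where $\mathcal{C}$ is the smooth concordance group. In particular this monoid is cancellative.
\end{corollary}

A knot with a Lagrangian filling satisfies $\tb=2g_4-1$ \cite{Ch}. Up to concordance the converse holds as well:

\begin{corollary}\label{cor:fill}
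A Legendrian knot $\La$ of type $K$ has a Lagrangian concordance to a fillable knot if and only if $\tb(\La)=2g_4(K)-1$.
\end{corollary}

Our argument has a parallel in the method of V\'ertesi \cite{V}. She compares two knots after summing both with a fixed third knot, and shows that the summand can be cancelled by following distinguished local data through the sum. We prove a cancellation statement for cobordisms (Proposition \ref{prop:cancel}). The summand is a stabilized unknot, and the data we follow are arcs that split it off again. The idea of attaching two disjoint sets of handles to one link is taken from \cite{SVW}, which builds on \cite{BTY,La}. The new point is that the two sets can be interleaved, so that each cancels the components split off by the other and no genus is created.

The connected sum formula of \cite{V} itself enters in the second half of the paper. There it shows that Corollary \ref{cor:conc} has no analogue for lower bounds, and that it is necessary to leave the knot type.

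\begin{theorem}\label{thm:rigid}
There are infinitely many knot types $K$ that contain Legendrian knots $\La$ and $\La'$ with equal classical invariants and the following properties.
\begin{enumerate}
\item No Legendrian knot has decomposable concordances to both $\La$ and $\La'$.
\item If $\La$ and $\La'$ have decomposable concordances to a knot of type $K_+$, then $\dim\HFKh(K_+)>\dim\HFKh(K)$.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects the facts we need about Lagrangian cobordisms, Legendrian arcs, smooth cobordisms and knot Floer homology. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm:rigid} in Section \ref{sec:rigid}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Legendrian links and Lagrangian cobordisms}

All links are oriented and lie in $(\R^3,\ker(dz-y\,dx))$. For a link, $\tb$ and $\rot$ denote the total invariants. For a knot, $\tb+\rot$ is odd. The stabilization $S_\pm$ of a component lowers $\tb$ by one and changes $\rot$ by $\pm1$. It can be performed in an arbitrarily small ball around any point of that component, and the two stabilizations commute.

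\begin{theorem}\cite{FT}\label{thm:FT}
Two smoothly isotopic Legendrian links become Legendrian isotopic after suitable stabilizations of their components. \qed
\end{theorem}

Let $U$ be the unknot with $\tb=-1$, whose front has two cusps and no crossings. We write $\La\sqcup mU$ for the union of $\La$ with $m$ copies of $U$, all with disjoint fronts. Under connected sum both $\tb+1$ and $\rot$ are additive \cite{EH}. We set
\[
D\La=S_+S_-\La=\La\#S_+S_-U.
\]

Lagrangian cobordisms are exact, oriented and embedded in the symplectization, with cylindrical ends. A cobordism \emph{from} $\La_-$ \emph{to} $\La_+$ has $\La_-$ as its negative end. A filling is a cobordism from the empty link.

\begin{theorem}\cite{Ch}\label{thm:Ch}
If $L$ is a Lagrangian cobordism from $\La_-$ to $\La_+$, then $\rot(\La_+)=\rot(\La_-)$ and $\tb(\La_+)=\tb(\La_-)-\chi(L)$. A fillable knot of type $K$ has $\tb=2g_4(K)-1$. \qed
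\end{theorem}

A cobordism is \emph{decomposable} if it is a concatenation of pieces of three kinds \cite{EHK,BST}. These are Legendrian isotopies, \emph{births} from $\La$ to $\La\sqcup U$, and \emph{saddles}. A saddle replaces two cusps that face each other in the front by two horizontal strands with opposite orientations. The inverse operation on fronts is called a \emph{pinch}. A decomposable concordance has no local maxima, so it is a ribbon concordance.

\subsection{Surgery along Legendrian arcs}

A \emph{surgery arc} for $\La$ is an embedded Legendrian arc $c$ that meets $\La$ only at its two endpoints, and is not tangent to $\La$ there. The endpoints are the \emph{feet} of $c$. Legendrian ambient surgery \cite{DR} (see also \cite{SVW}) replaces $\La$ by a Legendrian link $\La(c)$. Smoothly it is a band move along a band with core $c$, which we call the \emph{band of $c$}. We only use arcs whose bands are compatible with the orientation of $\La$.

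The surgery is given by a local model. It can be carried out in any neighborhood of $c$, and it is natural under contactomorphisms. A saddle is the surgery along the horizontal segment that joins the two cusps. Conversely, every surgery becomes a saddle after a contact isotopy that makes the arc short. So there is a decomposable cobordism from $\La$ to $\La(c)$ with a single saddle.

A \emph{system} is a finite set $A$ of disjoint surgery arcs, and $\La(A)$ is the result of surgery on all of them. If $A$ and $B$ are disjoint systems, then $B$ is a system for $\La(A)$, and
\begin{equation}\label{eq:commute}
\La(A)(B)=\La(A\cup B)=\La(B)(A).
\end{equation}
A Legendrian isotopy extends to a compactly supported contact isotopy \cite[Theorem 2.6.2]{Ge}. We use this to carry systems along Legendrian isotopies.

\subsection{Presentations}

Let $K$ be a knot and $a\ge0$. A \emph{smooth presentation of weight $a$} of a link $M$ over $K$ consists of the split union of $K$ with an $m$-component unlink, for some $m\ge0$, and of $m+a$ disjoint oriented bands such that
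\begin{itemize}
\item for $j\le m$ the $j$th band joins $K$ to the $j$th unknot;
\item the other $a$ bands have both feet on $K$;
\item the band moves produce a link isotopic to $M$.
\end{itemize}
The next lemma restates the standard normal form of a cobordism.

\begin{lemma}\label{lem:smooth}
Let $a_1,a_2\ge0$ have even sum, with $a_1+a_2\ge2g_4(K_1\#-K_2)$. Then there is a link $M$ that has a smooth presentation of weight $a_i$ over $K_i$ for $i=1,2$. It is a knot if the $a_i$ are even, and has two components otherwise.
\end{lemma}

\begin{proof}
After adding trivial handles we have a connected cobordism from $K_1$ to $K_2$ of genus $g=\frac12(a_1+a_2)$. By \cite{KSS} it can be arranged to consist, in this order, of births, fusion bands leading to a knot $J_1$, then $2g$ disjoint bands on $J_1$ leading to a knot $J_2$, then fission bands and deaths.

Since $J_2$ is connected, the feet of each of the $2g$ bands alternate with those of some other one. Such a pair turns a knot into a knot. By induction we can order the $2g$ bands so that the levels alternate between knots and two-component links. Let $M$ be the level after $a_1$ of them.

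Then $M$ is obtained from $K_1$ and an unlink by the fusion bands and $a_1$ further bands, and we may take all these bands to be disjoint. The fusion bands connect the components in a tree. Take an unknot that is joined to $K_1$ by a fusion band, and slide all other feet on this unknot along that band onto $K_1$. Repeating this gives a presentation of weight $a_1$ over $K_1$. Reading the cobordism backwards gives one of weight $a_2$ over $K_2$.
\end{proof}

Now let $\La$ be a Legendrian knot and $M$ a Legendrian link. A \emph{Legendrian presentation of weight $a$} of $M$ over $\La$ is a system $A$ of $m+a$ arcs for $\La\sqcup mU$, with feet distributed as above, such that $(\La\sqcup mU)(A)$ is Legendrian isotopic to $M$. We will use two properties.
\begin{enumerate}
\item[(P1)] The $m$ births and $m+a$ saddles form a connected decomposable cobordism from $\La$ to $M$ of Euler characteristic $-a$. Hence $\rot(M)=\rot(\La)$ and $\tb(M)=\tb(\La)+a$.
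\item[(P2)] Every band has a foot on $\La$, so every component of $M$ contains a segment of $\La$ that is free of feet. We can stabilize $\La$ on that segment, away from the arcs. Hence the link obtained from $M$ by applying $S_\pm$ to any one component has a presentation of weight $a$ over $S_\pm\La$.
\end{enumerate}

\subsection{The Legendrian invariant in knot Floer homology}

We use coefficients in $\Z/2$. Ozsv\'ath, Szab\'o and Thurston \cite{OSzT} assign to a Legendrian knot $\La$ of type $K$ a class $\lambdaph(\La)\in\HFKh(m(K))$, where $m(K)$ is the mirror. It is unchanged by negative stabilization, so it defines an invariant $\widehat\theta$ of the positive transverse push off.

\begin{theorem}\cite{V}\label{thm:V}
For Legendrian knots $\La_1,\La_2$ of types $K_1,K_2$, some isomorphism $\HFKh(m(K_1))\otimes\HFKh(m(K_2))\to\HFKh(m(K_1\#K_2))$ takes $\lambdaph(\La_1)\otimes\lambdaph(\La_2)$ to $\lambdaph(\La_1\#\La_2)$. \qed
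\end{theorem}

\begin{proposition}\label{prop:func}
A decomposable concordance from $\La_-$ to $\La_+$ gives a surjection $\HFKh(m(K_+))\to\HFKh(m(K_-))$ that takes $\lambdaph(\La_+)$ to $\lambdaph(\La_-)$.
\end{proposition}

\begin{proof}
Decomposable concordances are regular \cite{CET}. Golla and Juh\'asz \cite{GJ} show that the map induced by a regular concordance, turned upside down, preserves the hat version of the Lisca--Ozsv\'ath--Stipsicz--Szab\'o invariant. That invariant is identified with $\lambdaph$ in \cite{BVV}. By Zemke's theorem \cite{Z}, the map induced by a ribbon concordance turned upside down has a right inverse.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that the summand $S_+S_-U$ can be cancelled. Then we prove the theorem for knots that carry enough copies of this summand.

\subsection{Cancelling a connected summand}

We need to move two systems independently of each other.

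\begin{lemma}\label{lem:position}
Let $A$ and $B$ be systems for $\La$. Let $f$ be a diffeomorphism of $\La$, isotopic to the identity, that maps no foot of $B$ to a foot of $A$. Then there is a contact isotopy $\phi_t$ preserving $\La$ such that $\phi_1|_\La=f$ and $\phi_1(B)$ is disjoint from $A$. The link $\La(\phi_1(B))$ is Legendrian isotopic to $\La(B)$.
\end{lemma}

\begin{proof}
An isotopy from the identity to $f$ is an isotopy of Legendrian embeddings, so it extends to a contact isotopy. After applying it to $B$, the two systems have distinct feet. Their intersection is then a compact subset of $\R^3\setminus\La$.

Contact vector fields with compact support in $\R^3\setminus\La$ span the tangent space at every point of this set. By parametric transversality, a generic small composition of flows of such fields makes $B$ transverse to $A$. Transverse arcs in a three-manifold are disjoint. The last statement holds because $\La(\phi_1(B))=\phi_1(\La(B))$.
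\end{proof}

The next lemma is a well known local move. We record the position of the feet.

\begin{lemma}\label{lem:split}
Let $\La$ be a Legendrian knot and $k\ge0$. There is a system $B=\{b_1,\dots,b_k\}$ for $D^k\La$, and there are disjoint intervals $I_1,\dots,I_k\subset D^k\La$, with the following properties. The feet of $b_j$ are the endpoints of $I_j$. The link $(D^k\La)(B)$ is Legendrian isotopic to $\La\sqcup kU$, and the $j$th copy of $U$ is the component that comes from $I_j$.
\end{lemma}

\begin{proof}
Choose a strand in the front of $\La$, which we may take to be horizontal and oriented to the right. Put a small copy of $U$ just above it, with its lower strand oriented to the left. Pinch these two strands.

The resulting front has no new crossings, and it passes through four new cusps. First it goes up through the left cusp of the pinch and up through the left cusp of $U$. Then it goes down through the right cusp of $U$ and down through the right cusp of the pinch. These are two zigzags of opposite signs, so the knot is $D\La$. Surgery along the segment that joins the two cusps of the pinch gives back $\La\sqcup U$. The interval between its feet that contains the two cusps of $U$ becomes $U$. Now do this at $k$ different places.
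\end{proof}

\begin{proposition}\label{prop:cancel}
Let $\La_1,\La_2$ be Legendrian knots and $k\ge0$. Suppose that a Legendrian link $M$ has a presentation of weight $a_i$ over $D^k\La_i$ for $i=1,2$. Then there is a Legendrian link $\La_+$, with as many components as $M$, such that for $i=1,2$ there is a connected decomposable cobordism from $\La_i$ to $\La_+$ of Euler characteristic $-a_i$.
\end{proposition}

\begin{proof}
Fix a component $M^0$ of $M$. Let the $i$th presentation be the system $A_i$ for
\[
N_i=D^k\La_i\sqcup m_iU.
\]
Let $B_i$ be the system of Lemma \ref{lem:split} for $D^k\La_i$, with arcs $b_{i,j}$ and intervals $I_{i,j}$. We draw it away from the $m_i$ unknots, so that $N_i(B_i)$ is Legendrian isotopic to $\La_i\sqcup(k+m_i)U$.

\emph{Step 1: carrying $B_i$ to $M$.} By (P2), some segment of $D^k\La_i$ without feet of $A_i$ becomes part of $M^0$. Choose a diffeomorphism of $D^k\La_i$ that stretches this segment over all the intervals $I_{i,j}$, and extend it by the identity to $N_i$. Apply Lemma \ref{lem:position} to move $A_i$. Afterwards $A_i$ is disjoint from $B_i$, and the intervals $I_{i,j}$ contain no feet of $A_i$ and lie in the component of $N_i(A_i)$ that corresponds to $M^0$.

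So $B_i$ is a system for $N_i(A_i)$. A Legendrian isotopy carries it to a system for $M$, which we still call $B_i$. Its intervals are disjoint intervals of $M^0$. By \eqref{eq:commute}, the link $M(B_i)$ is Legendrian isotopic to $N_i(B_i)(A_i)$. Thus we have a decomposable cobordism
\[
L_i\colon\quad \La_i\ \longrightarrow\ \La_i\sqcup(k+m_i)U\ \longrightarrow\ M(B_i)
\]
that consists of $k+m_i$ births and $m_i+a_i$ saddles.

The saddles join the $m_i$ original unknots to $\La_i$, and they do not touch the other $k$ unknots. Therefore $L_i$ has $k+1$ components. There are $k$ discs, bounded by the components of $M(B_i)$ that come from the intervals $I_{i,j}$. The remaining component, which we call the main one, contains $\La_i$ and all other components of $M(B_i)$. We have $\chi(L_i)=k-a_i$.

\emph{Step 2: interleaving.} Now $B_1$ and $B_2$ are both systems for $M$ with feet on $M^0$. Number each family of intervals in its cyclic order. Write $I_{1,j}=[x_j,x_j']$ and $I_{2,j}=[y_j,y_j']$, following the orientation of $M^0$. Orientation preserving diffeomorphisms of a circle act transitively on cyclically ordered sets of $2k$ points. So by Lemma \ref{lem:position} we can move $B_2$ until it is disjoint from $B_1$ and the feet occur along $M^0$ in the order
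\begin{equation}\label{eq:order}
x_1,\ y_1,\ x_1',\ y_1',\ \ x_2,\ y_2,\ x_2',\ y_2',\ \ \dots,\ \ x_k,\ y_k,\ x_k',\ y_k'.
\end{equation}
This changes $M(B_2)$ only by a Legendrian isotopy, which respects the components that come from the intervals $I_{2,j}$. Define
\[
\La_+=M(B_1\cup B_2)=M(B_1)(B_2)=M(B_2)(B_1).
\]

\emph{Step 3: the two cobordisms.} Consider $B_2$ as a system for $M(B_1)$. By \eqref{eq:order}, the arc $b_{2,j}$ has the foot $y_j$ in $I_{1,j}$, and the foot $y_j'$ outside all the intervals $I_{1,l}$. So its saddle joins the $j$th disc of $L_1$ to the main component. Hence $L_1$, followed by the $k$ saddles of $B_2$, is a connected decomposable cobordism from $\La_1$ to $\La_+$. Its Euler characteristic is $(k-a_1)-k=-a_1$. Each of these saddles merges one of the $k$ extra components of $M(B_1)$ with the rest of $M^0$, so $\La_+$ has as many components as $M$.

In the same way, $b_{1,j}$ has the foot $x_j'$ in $I_{2,j}$, and the foot $x_j$ outside all the intervals $I_{2,l}$. So $L_2$, followed by the $k$ saddles of $B_1$, is a connected decomposable cobordism from $\La_2$ to $\La_+$ of Euler characteristic $-a_2$.
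\end{proof}

\subsection{Legendrian realization of a presentation}

The following is a weak form of the realization theorem of \cite{EL}. We include a proof, since we need the result in terms of presentations.

\begin{lemma}\label{lem:realize}
Suppose that a link $M$ has a smooth presentation of weight $a$ over $K$. Then some Legendrian representative of $M$ has a Legendrian presentation of weight $a$ over some Legendrian representative of $K$.
\end{lemma}

\begin{proof}
We isotope the link together with its bands, in four steps.

First put $K$ in $\{x<0\}$, and make the unknots into copies of $U$ with disjoint fronts in $\{x>0\}$. The unknots are fixed from now on. By an isotopy near the feet, arrange that near every foot the link and the core of the band are Legendrian and not tangent to each other.

Second, replace the rest of each core by a Legendrian arc that is $C^0$-close and smoothly isotopic to it, relative to its ends \cite[Theorem 3.3.1]{Ge}. The cores are now disjoint Legendrian arcs $c_1,\dots,c_{m+a}$.

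Third, the $j$th band differs from the band of $c_j$ by some number $n_j$ of half twists. It has a foot on $K$. Near this foot choose smooth coordinates in which $c_j$ and $K$ are perpendicular straight lines. Rotate a small ball around the foot about the line of $c_j$, through the angle $n_j\pi$, and taper the rotation off in a surrounding shell. This preserves $c_j$, and it maps the segment of $K$ in the small ball to itself. With the right sense of rotation it removes the $n_j$ half twists. The knot $K$ moves only within the larger ball, and it still meets $c_j$ only at the feet. Now the given bands are the bands of the arcs $c_j$. In particular these are compatible with the orientation.

Finally, keep short segments of $K$ around the feet fixed, and replace the rest of $K$ by $C^0$-close, smoothly isotopic Legendrian arcs. This isotopy can be taken in $\{x<0\}$ and away from the bands. We obtain a Legendrian representative $\La$ of $K$, and the $c_j$ form a system for $\La\sqcup mU$ whose surgery has the smooth type of $M$.
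\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The rotation numbers agree, so $\tb(\La_2)-\tb(\La_1)$ is even, and hence so is $a_1+a_2$. Let $M$ be the smooth link of Lemma \ref{lem:smooth}. By Lemma \ref{lem:realize} there are Legendrian representatives $M_i$ of $M$ and $\La_i'$ of $K_i$ such that $M_i$ has a presentation of weight $a_i$ over $\La_i'$.

By Theorem \ref{thm:FT}, the knots $\La_i'$ and $\La_i$ have a common stabilization. Using (P2) we may therefore assume that $\La_i'$ is a stabilization of $\La_i$. By Theorem \ref{thm:FT} again, $M_1$ and $M_2$ become Legendrian isotopic after stabilizing their components. By (P2), each of these stabilizations is induced by a stabilization of $\La_1'$ or of $\La_2'$. Thus a single Legendrian link, which we again call $M$, has presentations of weight $a_i$ over
\[
S_+^{p_i}S_-^{q_i}\La_i\qquad(i=1,2)
\]
for some $p_i,q_i\ge0$. By (P1),
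\[
\rot(M)=\rot(\La_i)+p_i-q_i,\qquad \tb(M)=\tb(\La_i)-p_i-q_i+a_i.
\]
We assumed that $\rot(\La_1)=\rot(\La_2)$ and $\tb(\La_1)+a_1=\tb(\La_2)+a_2$. It follows that $p_1=p_2$ and $q_1=q_2$.

Let $k=\max\{p_1,q_1\}$. Stabilize one component of $M$ positively $k-p_1$ times and negatively $k-q_1$ times. By (P2) the new link has a presentation of weight $a_i$ over $D^k\La_i$ for both $i$. Proposition \ref{prop:cancel} now gives $\La_+$ and the two cobordisms. The number of components of $\La_+$ is that of $M$, which is given by Lemma \ref{lem:smooth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
Put $t=\frac12(\tb(\La_2)-\tb(\La_1))$. Consider a zigzag of genus $g$, with cobordisms $L_1,\dots,L_n$. Each $L_j$ is connected and has two nonempty ends, so $\chi(L_j)\le0$. Together they form a connected smooth cobordism from $K_1$ to $K_2$, and $2g=-\sum_j\chi(L_j)$. Thus $g\ge g_4(K_1\#-K_2)$, and Theorem \ref{thm:Ch} gives $2\lvert t\rvert\le2g$.

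Conversely, let $g$ be the maximum in the statement. Theorem \ref{thm:main} applies with $a_1=g+t$ and $a_2=g-t$, and gives a zigzag $\La_1,\La_+,\La_2$ of genus $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
A zigzag preserves the rotation number, so the first statement is the case $g_L=0$ of Corollary \ref{cor:genus}. In this case Theorem \ref{thm:main}, with $a_1=a_2=0$, gives decomposable concordances to a common knot. That knot lies in the same class, so the second statement follows by induction. The map in the third statement is additive under connected sum, and it is well defined and injective on classes by the first statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fill}]
A Lagrangian concordance preserves $\tb$ and $g_4$, so the condition is necessary by Theorem \ref{thm:Ch}. Suppose that $\tb(\La)=2g_4(K)-1$. The slice-Bennequin inequality $\tb+\lvert\rot\rvert\le2g_4-1$ \cite{Ru} gives $\rot(\La)=0$. Apply Theorem \ref{thm:main} to $\La_1=U$ and $\La_2=\La$, with $a_1=2g_4(K)$ and $a_2=0$. We get a knot $\La_+$, a concordance from $\La$ to $\La_+$, and a cobordism from $U$ to $\La_+$. The birth of $U$, followed by this last cobordism, is a filling of $\La_+$.
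\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

By Corollary \ref{cor:conc}, the vanishing of $\lambdaph$ cannot obstruct a common upper bound. It does restrict the knot types that can occur. Indeed, Proposition \ref{prop:func} has the following consequence, since a surjection between vector spaces of equal finite dimension is an isomorphism.
\begin{enumerate}
\item[$(*)$] Given a decomposable concordance from $\La_-$ to $\La_+$, we have $\dim\HFKh(K_+)\ge\dim\HFKh(K_-)$. If equality holds, then $\lambdaph(\La_-)$ and $\lambdaph(\La_+)$ are both zero or both nonzero.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We use the examples of \cite{V}. Ng, Ozsv\'ath and Thurston \cite{NOT} found two transverse knots with equal self-linking numbers, one with $\widehat\theta=0$ and one with $\widehat\theta\neq0$. Their common type $J$ is $10_{132}$, up to mirroring. Take Legendrian approximations $E_0$ and $E_1$ of them, and stabilize one negatively until the Thurston--Bennequin numbers agree. Then the rotation numbers agree too, $\lambdaph(E_0)=0$ and $\lambdaph(E_1)\ne0$. For $n\ge1$ put
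\[
K=\#^nJ,\qquad \La=\#^nE_1,\qquad \La'=E_0\#(\#^{n-1}E_1).
\]
The knots $\La$ and $\La'$ have type $K$ and equal classical invariants. By Theorem \ref{thm:V}, $\lambdaph(\La)\ne0$ and $\lambdaph(\La')=0$.

Suppose that both have decomposable concordances to a knot $\La_+$ of type $K_+$. If $\dim\HFKh(K_+)$ were equal to $\dim\HFKh(K)$, then by $(*)$ the class $\lambdaph(\La_+)$ would be both zero and nonzero. This proves (2).

For (1), suppose that a knot $\La_-$ of type $K_-$ has decomposable concordances to both $\La$ and $\La'$. We claim that $K_-=K$. The knot $J$ is fibered, and its Alexander polynomial is $t^4-t^3+t^2-t+1$. This polynomial has four simple roots on the unit circle. At a root of multiplicity $\mu$ on the unit circle, the Levine--Tristram signature function jumps by at most $2\mu$ in absolute value, and at a simple root it jumps by $\pm2$; see \cite{GL}. So the signature function of $K$ jumps by $\pm2n$ at each of the four roots. These jumps are concordance invariants. Hence each of the four roots has multiplicity at least $n$ in $\Delta_{K_-}$, and
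\[
\deg\Delta_{K_-}\ge4n=\deg\Delta_K .
\]
Gordon \cite[Lemma 3.4]{Go} proved that a ribbon concordance from $K_-$ to a fibered knot $K$ forces $\deg\Delta_{K_-}\le\deg\Delta_K$, with equality only if $K_-=K$. This proves the claim. Now $(*)$ applies to both concordances, and shows that $\lambdaph(\La_-)$ is both zero and nonzero. This proves (1).

The knot types $\#^nJ$ have different Alexander polynomials, so there are infinitely many of them.
\end{proof}

\end{document}
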